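\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oep}{\mathscr{O}_p^*}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\TS}{T_k(G,S)}
\newcommand{\Dperf}{D^{\mathrm{perf}}}
\newcommand{\stmod}{\operatorname{stmod}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Endotrivial modules for finite groups via Sylow counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grodal showed that the $kG$--modules which are trivial plus projective
over a Sylow $p$--subgroup are classified, up to projective summands, by
the first cohomology of an orbit category, and that the module belonging
to a cohomology class is represented by a twisted Steinberg complex. We
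prove both statements using only Sylow's theorem and linear algebra. A
sum over all Sylow $p$--subgroups defines an explicit endomorphism of the
complex, homotopic to the identity. The image of a high power of this
endomorphism is the desired module in degree zero, and is projective in
all other degrees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group, $k$ a field of characteristic $p$ dividing
$|G|$, and $S$ a Sylow $p$--subgroup of $G$. A $kG$--module is
\emph{Sylow-trivial} if, as a $kS$--module, it is the direct sum of $k$
and a projective module. Call two such modules equivalent if adding
projective $kG$--modules makes them isomorphic. Under tensor product the
equivalence classes form a group $\TS$, the kernel of restriction from
the endotrivial modules of $G$ to those of $S$. Balmer \cite{Bal13}
described this group by certain functions $G\to k^\times$, called weak
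homomorphisms. Grodal \cite{Gro23} then gave a cohomological description,
from which he deduced a conjecture of Carlson--Th\'evenaz \cite{CT15}, and
which underlies later calculations such as \cite{Cra21,Maz25}.

In this paper we give an elementary proof of Grodal's theorem, including
its formula for the inverse map. Write $\calS_p(G)$ for the poset of
non-trivial $p$--subgroups of $G$, and $\Oep(G)$ for the category of
$G$--sets $G/P$, $P\in\calS_p(G)$, and $G$--maps. By a \emph{line system}
we mean a contravariant functor from $\Oep(G)$ to one-dimensional
$k$--vector spaces and isomorphisms. Line systems up to isomorphism form
the group $H^1(\Oep(G);k^\times)$ (see \S\ref{sub:lines}).

\begin{Th}[{Grodal \cite[Thm.~A]{Gro23}}]\label{main}
For every finite group $G$ and every field $k$ of characteristic $p$
dividing $|G|$, sending a Sylow-trivial module $M$ to the line system
\[
 G/P\longmapsto \hat H^0(P;M)=M^P\big/\bigl(\textstyle\sum_{g\in P}g\bigr)M
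\]
defines an isomorphism of abelian groups
\[
 \Phi\colon \TS\xrightarrow{\ \cong\ }H^1(\Oep(G);k^\times).
\]
Its inverse takes a line system $L$ to the class of the unaugmented
twisted Steinberg complex
\[
 C_*(|\calS_p(G)|;L)\in D^b(kG)/\Dperf(kG)
 \xleftarrow{\ \simeq\ }\stmod_{kG}.
\]
\end{Th}

The last arrow places a module in degree zero. It is an equivalence by
Buchweitz and Rickard \cite[Thm.~2.1]{Ric89}, but we need this only to
make sense of the statement, since our module will be an actual
subcomplex of $C_*(|\calS_p(G)|;L)$.

The proof rests on one formula. Omitting coefficients, it reads
\[
 h(Q_0,\dots,Q_n)=(-1)^{n+1}\sum_T\,(Q_0\cap T,\dots,Q_n\cap T,\,T),
\]
where $T$ runs through the Sylow $p$--subgroups of $G$ (see
\S\ref{sub:operator}). It gives the following explicit form of the second
half of Theorem~\ref{main}.

\begin{Th}\label{split}
Let $L$ be a line system and $C=C_*(|\calS_p(G)|;L)$ the normalized chain
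complex. Set $E=1-dh-hd$, and let $D=\im(E^r)$ for $r$ large. Then:
\begin{enumerate}
\item $C$ is the direct sum of $D$ and a contractible complex of
  $kG$--modules.
\item $D_n$ is a projective $kG$--module for $n\geq1$.
\item $D_0$ is Sylow-trivial, and $\hat H^0(-;D_0)\cong L$.
\end{enumerate}
\end{Th}

The reason for (2) is that in positive degrees $E$ is a shift. It removes
the bottom term $Q_0$ of a chain, intersects the rest with a Sylow
subgroup $T$ such that $Q_0\cap T=1$, and puts $T$ on top. After $n+1$
steps the original subgroups are gone. So $E^{n+2}$ is a sum over tuples
of Sylow subgroups with trivial intersection, and $S$ permutes these
freely.

Let us compare this with the earlier proofs. In \cite[\S3]{Gro23},
injectivity of $\Phi$ comes from a case of Green correspondence, together
with a decomposition theorem for infinite-dimensional modules.
Surjectivity comes from Quillen's contractibility results \cite{Qui78}
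for fixed-point sets and singular sets in $|\calS_p(G)|$, from homotopy
invariance of twisted homology, and from the Buchweitz--Rickard
equivalence, which produces the module. None of these ingredients is used
here. A second route takes the main theorem of \cite{Bal13} as input and
translates it (see \cite[\S3.4]{Gro23} and \cite[\S3]{Cra21}). It avoids
homotopy theory, but does not yield the Steinberg complex. We use no
result from these papers.

We do borrow several ideas. The twisted Steinberg complex, and its
comparison with $L$ through the vertices, are Grodal's. The degree zero
part of $E$ is a version of the endomorphism of $k[G/S]$ that Balmer
attaches to a weak homomorphism, and the idea of obtaining the module as
the image of such an idempotent modulo projectives is his
\cite[Constr.~2.5 and Thm.~2.9]{Bal13}. For constant coefficients,
splitting the Steinberg complex into a contractible and a projective part
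is due to Webb \cite{Web91}, following Quillen \cite{Qui78}, and the
zig-zag $Q\geq Q\cap T\leq T$ behind $h$ is a conical contraction in
Quillen's sense. Our injectivity proof is a case of the stable element
argument of Cartan--Eilenberg \cite[XII.10]{CE56}. What is new, to our
knowledge, is the homotopy $h$ and the shift formula for $E$.

\subsubsection*{Organization of the paper}
Section~\ref{prelim} contains the definitions and two standard lemmas,
with proofs. Theorems~\ref{main} and~\ref{split} are proved in
Section~\ref{proofs}.

\section{Notation and preliminaries}\label{prelim}

\subsection{Conventions}\label{sub:conv}
The letters $T$ and $U$ always denote Sylow $p$--subgroups of $G$, and
${}^gP=gPg^{-1}$. Modules need not be finitely generated. A
\emph{$P$--norm} in a module $M$ is an element of $(\sum_{g\in P}g)M$. We
use three basic facts.
\begin{enumerate}
\item[(F1)] A $kG$--module that is projective over $kS$ is projective.
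  (Average a splitting over $G/S$.)
\item[(F2)] Every fixed vector of a projective $kP$--module is a
  $P$--norm. (Check this for $kP$.) As $|S|=0$ in $k$, a map $k\to k$
  that factors through a projective $kS$--module is therefore zero.
\item[(F3)] A $p$--subgroup that normalizes $T$ lies in $T$. Hence the
  stabilizer in $S$ of a tuple $(T_0,\dots,T_m)$, under conjugation, is
  $S\cap T_0\cap\dots\cap T_m$.
\end{enumerate}

\begin{lemma}\label{count}
Let $R\leq Q$ be $p$--subgroups of $G$. Modulo $p$, the number of $T$ with
$Q\cap T=R$ is $1$ if $R=Q$, and $0$ otherwise.
\end{lemma}

\begin{proof}
If $R<Q$, then $N_Q(R)>R$. The $p$--group $N_Q(R)$ permutes the $T$ in
question, and it has no fixed point by (F3). The case $R=Q$ follows, since
the total number of Sylow $p$--subgroups is $1$ modulo $p$.
\end{proof}

For $kS$--linear maps, write $f\equiv f'$ if $f-f'$ factors through a
projective $kS$--module. This relation is preserved by composition. The
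next lemma is the easy half of Higman's criterion \cite{Hig54}.

\begin{lemma}\label{free}
Let $A$ be a $kS$--module and $X$ a finite free $S$--set. Let $f_x$,
$x\in X$, be $k$--linear endomorphisms of $A$ with $sf_xs^{-1}=f_{sx}$ for
$s\in S$. Then $\sum_xf_x\equiv0$.
\end{lemma}

\begin{proof}
The module $kX\otimes A$ is free, and $\sum_xf_x$ is the composite of the
$kS$--linear maps $a\mapsto\sum_xx\otimes a$ and
$x\otimes a\mapsto f_x(a)$.
\end{proof}

\subsection{Line systems and the map $\Phi$}\label{sub:lines}
Once a basis vector is chosen in each line, a line system becomes a
$k^\times$--valued $1$--cocycle on $\Oep(G)$. Every cocycle arises this
way, and changing the choices amounts to multiplying by a coboundary. This
identifies $H^1(\Oep(G);k^\times)$ with the group of isomorphism classes
of line systems under tensor product.

Write $L(P)$ for $L(G/P)$. The projections $G/Q\to G/P$, for $1<Q\leq P$,
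induce \emph{restrictions} $L(P)\to L(Q)$, $a\mapsto a|_Q$. The maps
$G/{}^gP\to G/P$, $x\,{}^gP\mapsto xgP$, induce \emph{conjugations}
$L(P)\to L({}^gP)$, $a\mapsto ga$. These two kinds of maps generate
$\Oep(G)$. We have $g'(ga)=(g'g)a$ and $g(a|_Q)=(ga)|_{{}^gQ}$, and $P$
acts trivially on $L(P)$.

Let $M$ be Sylow-trivial. The inclusions $M^P\subseteq M^Q$ and
multiplication by elements of $G$ make $\hat H^0(-;M)$ a contravariant
functor on $\Oep(G)$. Every $P\in\calS_p(G)$ is conjugate to a subgroup of
$S$, so $M=km\oplus F$ over $kP$, with $m$ fixed and $F$ projective. By
(F2), $m$ is a basis of $\hat H^0(Q;M)$ for all $1<Q\leq P$. Thus
$\hat H^0(-;M)$ is a line system, and adding projective modules to $M$
does not change it. If also $M'=km'\oplus F'$, then $M\otimes M'$ is
$k(m\otimes m')$ plus a projective $kP$--module. So the natural map
$\hat H^0(P;M)\otimes\hat H^0(P;M')\to\hat H^0(P;M\otimes M')$ is an
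isomorphism. Hence $\Phi$ is well defined and multiplicative.

\subsection{The twisted Steinberg complex}\label{sub:complex}
For a line system $L$, the normalized chain complex
$C=C_*(|\calS_p(G)|;L)$ has
\[
 C_n=\bigoplus_{1<Q_0<\dots<Q_n}L(Q_0)\qquad(n\geq0),
\]
summed over chains of $p$--subgroups. Let
$\sigma=(Q_0\leq\dots\leq Q_n)$ be any chain of $p$--subgroups, and let
$a\in L(P)$ for some $P\geq Q_0$. We write $[a;\sigma]$ for the element
$a|_{Q_0}$ of the summand indexed by $\sigma$, with the convention that
\[
 [a;\sigma]=0\quad\text{if $Q_0=1$ or if $\sigma$ has a repeated term.}
\]
The action is $g[a;\sigma]=[ga;{}^g\sigma]$. With $d_i$ omitting $Q_i$,
the differential is
\begin{equation}\label{eq:d}
 d[a;\sigma]=\sum_{i=0}^n(-1)^i[a;d_i\sigma]
 \qquad\text{if $n\geq1$, $Q_0\neq1$ and $P\geq Q_1$.}
\end{equation}
This is well defined because $L(Q_1)\to L(Q_0)$ is bijective. It remains
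valid when $Q_i=Q_{i+1}$, as then the terms $i$ and $i+1$ cancel and the
others vanish. (The unnormalized complex is $kG$--homotopy equivalent to
$C$, so either may be used in Theorem~\ref{main}.)

\section{Proof of Theorem~\ref{main}}\label{proofs}

\subsection{Injectivity of $\Phi$}

\begin{prop}\label{inj}
If $M$ is Sylow-trivial and $\Phi([M])=1$, then $M$ is the direct sum of
$k$ and a projective $kG$--module.
\end{prop}

\begin{proof}
Write $M=km\oplus F$ over $kS$, with $F$ projective, and let
$\lambda\colon M\to k$ be the $kS$--map with kernel $F$ and
$\lambda(m)=1$. Consider the $G$--fixed vector $w=\sum_{gS\in G/S}gm$. The
function $gS\mapsto\lambda(gm)$ is constant on $S$--orbits, so only the
fixed cosets, those with $g\in N_G(S)$, contribute to $\lambda(w)$. For
these, $gm-m$ is an $S$--norm by hypothesis, so $\lambda(gm)=1$. Hence
$\lambda(w)=|N_G(S):S|\neq0$. It follows that $M/kw\cong F$ over $kS$. By
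(F1), $M/kw$ is projective over $kG$, and $M\cong kw\oplus M/kw$.
\end{proof}

\subsection{The operator $E$}\label{sub:operator}
Fix a line system $L$, with complex $C$. For a chain $\sigma$, let
$\sigma\cap T$ be the chain obtained by intersecting each term with $T$.
Define $h\colon C_n\to C_{n+1}$ on the summand indexed by $\sigma$ by
\[
 h[a;\sigma]=(-1)^{n+1}\sum_T\,[a;\sigma\cap T,T].
\]
This map is $kG$--linear, so $E=1-dh-hd$ is a $kG$--linear chain map.

For $P,Q\in\calS_p(G)$, let $t_{P,Q}\colon L(Q)\to L(P)$ be the
isomorphism compatible with restriction to $P\cap Q$ if $P\cap Q\neq1$,
and let it be zero otherwise. Then $gt_{P,Q}g^{-1}=t_{{}^gP,{}^gQ}$, and
restriction to the triple intersection shows that
\begin{equation}\label{eq:cocycle}
 t_{P,R}\,t_{R,Q}=t_{P,Q}\qquad\text{if } P\cap Q\cap R\neq1.
\end{equation}

\begin{prop}\label{formula}
Let $\sigma=(Q_0<\dots<Q_n)$ be a chain in $\calS_p(G)$, and let
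$a\in L(Q_n)$. Then
\begin{align}
 E[a;\sigma]&=\sum_T\,[t_{T,Q_0}a;T]&&\text{if } n=0,\label{eq:E0}\\
 E[a;\sigma]&=(-1)^{n+1}\sum_{T:\ Q_0\cap T=1}
   [a;Q_1\cap T,\dots,Q_n\cap T,T]&&\text{if } n\geq1.\label{eq:En}
\end{align}
\end{prop}

\begin{proof}
The chain $\sigma\cap T$ depends only on $Q_n\cap T$, so
Lemma~\ref{count} gives
\begin{equation}\label{eq:unit}
 \sum_T\,[a;\sigma\cap T]=[a;\sigma].
\end{equation}
For $n=0$ we have $d[a;Q_0\cap T,T]=[t_{T,Q_0}a;T]-[a;Q_0\cap T]$, all
three terms being zero if $Q_0\cap T=1$. Summing over $T$ and using
\eqref{eq:unit} gives \eqref{eq:E0}.

For $n\geq1$, the contribution of $T$ to $(dh+hd)[a;\sigma]$ is
\[
 (-1)^{n+1}d[a;\sigma\cap T,T]
 +(-1)^n\sum_{i=0}^n(-1)^i[a;d_i(\sigma\cap T),T].
\]
If $Q_0\cap T\neq1$, expand the first term by \eqref{eq:d}. Everything
cancels except the face that omits the final $T$, leaving
$[a;\sigma\cap T]$. By \eqref{eq:unit} these contributions add up to
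$[a;\sigma]$. If $Q_0\cap T=1$, every chain starting with $Q_0\cap T$
gives zero. Only the term $i=0$ remains, and it is
$(-1)^n[a;Q_1\cap T,\dots,Q_n\cap T,T]$. This proves \eqref{eq:En}.
\end{proof}

\subsection{Surjectivity of $\Phi$}
As $C$ is finite-dimensional, Fitting's lemma gives an $r\geq1$ and a
decomposition of complexes of $kG$--modules
\[
 C=D\oplus\ker(E^r),\qquad D=\im(E^r),
\]
with $E$ invertible on $D$. Let $\pi\colon C\to C$ be the projection onto
$D$, and set $M=D_0$.

\begin{prop}\label{positive}
For $n\geq1$, the $kG$--module $D_n$ is projective.
\end{prop}

\begin{proof}
On $C_n$ write $E=\sum_TE_T$, where $E_T[a;\sigma]$ is the term of
\eqref{eq:En} indexed by $T$ if $Q_0\cap T=1$, and is zero otherwise. Then
$gE_Tg^{-1}=E_{{}^gT}$. Each application of an $E_T$ removes the bottom
term of a chain. So, whatever $\sigma$ is,
$E_{T_n}\cdots E_{T_0}[a;\sigma]$ is zero or lies in the summand indexed by
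\[
 (T_0\cap\dots\cap T_n,\ T_1\cap\dots\cap T_n,\ \dots,\ T_n).
\]
That summand is killed by $E_{T_{n+1}}$ unless
$T_0\cap\dots\cap T_{n+1}=1$. Hence, on $C_n$,
\[
 E^{n+2}=\sum_{T_0\cap\dots\cap T_{n+1}=1}E_{T_{n+1}}\cdots E_{T_0}.
\]
By (F3), $S$ permutes these tuples freely, so $E^{n+2}\equiv0$ on $C_n$ by
Lemma~\ref{free}. But $E^{n+2}$ is invertible on the direct summand $D_n$.
Thus $D_n$ is projective over $kS$, and hence over $kG$ by (F1).
\end{proof}

\begin{prop}\label{zero}
As a $kS$--module, $M$ is the direct sum of a projective module and a
trivial module with basis $\pi[a;S]$, where $0\neq a\in L(S)$.
\end{prop}

\begin{proof}
Let $V=\bigoplus_TL(T)\subseteq C_0$. By \eqref{eq:E0} we have
$M\subseteq E(C_0)\subseteq V$, so $E$ and $\pi$ restrict to $V$, and
$e=E|_V$ is the matrix $(t_{U,T})$. Its row and its column indexed by $S$
are $kS$--linear maps
\[
 \varepsilon=(t_{S,T})_T\colon V\to L(S),\qquad
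 \eta=(t_{U,S})_U\colon L(S)\to V.
\]
The scalar $\varepsilon\eta$ is the number of $T$ with $S\cap T\neq1$,
which is $1$ in $k$ by Lemma~\ref{count}. So $\eta\varepsilon$ is
idempotent. By \eqref{eq:cocycle}, the entry $t_{U,T}-t_{U,S}t_{S,T}$ of
$e-\eta\varepsilon$ vanishes unless $S\cap T\cap U=1$. By (F3), $S$
permutes the pairs $(U,T)$ with this property freely, so
$e\equiv\eta\varepsilon$ by Lemma~\ref{free}.

As $e$ is invertible on $M$, we have $\pi=ue^r$ on $V$ for some
$kG$--endomorphism $u$ of $V$. Since $e^2\equiv e$, we get
\[
 \pi=ue^r\equiv ue^{2r}=\pi e^r=e^r\equiv\eta\varepsilon
 \qquad\text{on } V.
\]
Let $\iota\colon L(S)\to V$ be the inclusion, so that
$\varepsilon\iota=1$. Then
$\varepsilon\pi\iota\equiv\varepsilon\eta\varepsilon\iota=1$, and hence
$\varepsilon\pi\iota=1$ by (F2). Therefore $M=\pi\iota L(S)\oplus F$ over
$kS$, where $F=M\cap\ker\varepsilon$. The split inclusion $F\to V$ equals
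$\pi|_F\equiv\eta\varepsilon|_F=0$, so $F$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
On the summand $\ker(E^r)$, the chain map $1-E$ is invertible, and it is
null-homotopic by means of $(1-\pi)h$. This proves (1). Part (2) is
Proposition~\ref{positive}, and $M$ is Sylow-trivial by
Proposition~\ref{zero}. To finish (3), consider the maps
\[
 v_P\colon L(P)\to\hat H^0(P;M),\qquad a\mapsto\text{the class of }\pi[a;P].
\]
They commute with conjugation, as $\pi$ is $kG$--linear. For $1<Q<P$ and
$a\in L(P)$, the vector $\pi[a;Q,P]$ of the projective module $D_1$ is
fixed by $Q$, so it is a $Q$--norm in $D_1$ by (F2). Its boundary
$\pi[a;P]-\pi[a;Q]$ is then a $Q$--norm in $M$, which says that $v$
commutes with restriction. Thus $v$ is a map of line systems. By
Proposition~\ref{zero}, $v_S$ is an isomorphism. Every object of $\Oep(G)$
maps to $G/S$, so all $v_P$ are isomorphisms.
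\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $\Phi$ is multiplicative by \S\ref{sub:lines}, surjective by
Theorem~\ref{split}(3), and has trivial kernel by Proposition~\ref{inj}.
In particular any preimage of $\Phi(x)^{-1}$ is an inverse of $x$, so
$\TS$ is a group and $\Phi$ is an isomorphism.

By Theorem~\ref{split}(3), $\Phi^{-1}$ sends $L$ to the class of
$M=D_0$. Placed in degree zero, $M$ is a subcomplex of
$C=C_*(|\calS_p(G)|;L)$. By Theorem~\ref{split}(1) and (2), $C/M$ is the
sum of a contractible complex and a bounded complex of finitely generated
projective modules. The inclusion $M\to C$ is therefore an isomorphism in
$D^b(kG)/\Dperf(kG)$.
\end{proof}

\begin{rem}
The module $M$ is the image of a high power of the matrix $e=(t_{U,T})$,
of size $|G:N_G(S)|$. Two classical cases can be read off from this. If
distinct Sylow $p$--subgroups intersect trivially, then $e$ is the
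identity, and $M$ is induced from the $kN_G(S)$--module $L(S)$. If
$O_p(G)\neq1$, then $e=\eta\varepsilon$ by \eqref{eq:cocycle}, and $M$ is
one-dimensional.
\end{rem}

\end{document}
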